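\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\hf}{\frac12}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\hgl}{\widehat{\rm gl}_{\infty|\infty}}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\Fd}{\mathfrak F^d}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\pa}{\partial}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\ch}{\operatorname{ch}}

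\begin{document}

\title[Quasi-finite and unitarizable modules]
{A short classification of quasi-finite and unitarizable modules over
Lie superalgebras of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Zhang determined which irreducible highest weight modules over
the Lie superalgebras $\hgl$, $\hA$, $\hC$ and $\hD$ are quasi-finite,
and which of these are unitarizable. We give a short, self-contained
proof that treats the four algebras together and uses neither Howe
duality nor invariant theory. After a change of Borel subalgebra, the
condition on the central charge comes from a single $sl_2$, and the
required highest weight vectors are monomials. The Howe dualities and
the character formulae then follow from the classical skew dualities.

\bigskip
\noindent{\bf Key words}: Lie superalgebras of infinite rank,
quasi-finite modules, unitarizable modules, odd reflections.
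\end{abstract}
\maketitle

\section{Introduction}

A graded module is quasi-finite if its homogeneous subspaces are finite
dimensional. Kac and Radul \cite{KR} introduced this condition in their
work on $W_{1+\infty}$, whose representations are closely tied to those
of algebras of infinite matrices. In the super setting the matrix
algebra is $\hgl$. Its Fock spaces were decomposed by Cheng and Wang
\cite{CW1}, and the characters of the summands were found by Cheng and
Lam \cite{CL1}.

The main result of Lam and Zhang \cite{LZ} is a classification, for
$\hgl$ and its subalgebras $\hA$, $\hC$ and $\hD$, of the quasi-finite
irreducible highest weight modules and of the unitarizable ones among
them. These modules have since appeared in Kostant type homology
formulae \cite{CK} and in Gaudin models \cite{ChL}. An analogous
classification for Lie algebras at negative levels is given in
\cite{HLT}; it relies on Howe duality and on the theorem of Enright,
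Howe and Wallach. For recent classifications in finite rank, see
\cite{GPRZ,S}.

The proof in \cite{LZ} obtains the unitarizable modules from five Howe
dualities. These rest on invariant theory and on highest weight vectors
that are products of determinants with Grassmann entries. The bound on
the central charge is proved by a separate series of norm computations
for each algebra. The quasi-finiteness criterion is obtained by solving
commutator equations in all degrees and applying a criterion from
\cite{CW1}.

In this paper we prove the whole classification (Theorems \ref{qf} and
\ref{unit}) directly. For quasi-finiteness, one commutator between the
degrees $\pm\hf$ is enough. For unitarizability, we observe that the
complications come from the Borel subalgebra, for which bosonic and
fermionic indices alternate. If the fermionic indices are put first, the
highest weight becomes the list of column lengths of a Young diagram.
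The bound on the central charge is then the integrality condition for one
$sl_2$. Moreover, the weight is now additive in the rows of the diagram,
so a product of monomials, one for each row, is a highest weight vector.
Thus one change of Borel subalgebra gives both necessity and sufficiency.

The tools are known. The change of Borel subalgebra is made by odd
reflections \cite{PS}. Their effect on weights labelled by Young diagrams
is described in \cite[Section 3]{CL2}, where it underlies super duality,
and in \cite[Theorem 3.14]{CW2}; we reprove what we need. The Fock spaces
are those of \cite{CW1,LZ}, and monomial highest weight vectors are
familiar from the purely fermionic case \cite{H,W}. Section \ref{sec:qf}
streamlines the argument of \cite[Section 4]{LZ}, and the first paragraph
of the proof of Theorem \ref{unit} also follows \cite{LZ}. Our
contribution is the way these tools are combined, which removes the
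dualities, the determinants and the case analysis from the classification.

Section \ref{sec:pre} contains preliminaries, and Section \ref{sec:alg}
introduces the algebras and their Fock spaces. The classification is
proved in Sections \ref{sec:qf} and \ref{sec:unit}. In Section
\ref{sec:char} we deduce the Howe dualities and character formulae. Only
that last section quotes results from the literature, and they concern
finite dimensional representations of classical groups.

\section{Preliminaries}\label{sec:pre}

The ground field is $\C$, brackets are supercommutators, and modules are
considered up to change of parity. We write $\Z_+=\{0,1,2,\dots\}$, and
$\la'$ for the transpose of a partition $\la$.

\subsection{Young diagrams and orderings}\label{peel}
Call $p\in\hf\Z$ \emph{fermionic} if $p\in\Z$, and \emph{bosonic}
otherwise. A \emph{chain} is one of the sets
\[
\{\tfrac12,1,\tfrac32,\dots\},\qquad \{0,-\tfrac12,-1,\dots\},\qquad
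\{-\tfrac12,-1,-\tfrac32,\dots\}.
\]
Its natural order $\prec_0$ is by absolute value, so the two types of
index alternate. An \emph{ordering} of a chain is a total order obtained
from $\prec_0$ by finitely many interchanges of neighbours of different
types. Let $\prec_m$ be the ordering that moves the first $m$ fermionic
indices to the front.

Given a partition $\la$ and an ordering $\prec$, go through the chain in
order. At a bosonic index delete the top row of what is left of the
diagram of $\la$, and at a fermionic index delete the leftmost column.
Let $\la^\prec_p$ be the number of boxes deleted at $p$. Three facts can
be read off the diagram.

\begin{enumerate}
\item[(a)] For $\prec_0$ the successive numbers $n_1,n_2,\dots$ are
$\la_1,\ \la_1'-1,\ \la_2-1,\ \la_2'-2,\dots$, with negative terms
replaced by $0$, and with $\la$ and $\la'$ exchanged if the chain starts
at $0$. These are the shifted Frobenius coordinates. They give a
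bijection between partitions and integer sequences such that, for some
$r\ge0$,
\begin{equation}\label{frob}
n_1>n_3>\dots>n_{2r-1}>0,\quad n_2>n_4>\dots>n_{2r}\ge0,\quad
n_k=0\ \ (k>2r).
\end{equation}
\item[(b)] If $m\ge\la_1$, then $\la^{\prec_m}$ equals $\la'_j$ at the
$j$-th fermionic index and vanishes at the bosonic indices.
\item[(c)] Let $\prec'$ arise from $\prec$ by interchanging neighbours
$p\prec q$ of different types. If no boxes are left when $p$ is reached,
then $\la^\prec_p=\la^\prec_q=0$ and $\la^{\prec'}=\la^\prec$. Otherwise
$\la^\prec_p+\la^\prec_q>0$, and $\la^{\prec'}$ is obtained from
$\la^\prec$ by moving one unit from $p$ to $q$. Indeed, the top left box
goes to whichever of $p,q$ comes first.
\end{enumerate}

\subsection{Unitarizable modules}
Let $\omega$ be an anti-linear involution of a Lie superalgebra with
$\omega([x,y])=[\omega(y),\omega(x)]$. A module is \emph{unitarizable}
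if it has a positive definite Hermitian form for which $\omega(x)$ is
adjoint to $x$ for every $x$.

\begin{lem}\label{sl2}
Let $f$ be even or odd, $e=\omega(f)$ and $h=[e,f]$. Let $w\ne0$ be a
vector in a unitarizable module with $ew=0$ and $hw=cw$. Then
$\|fw\|^2=c\|w\|^2$. If $f$ is even and $[h,f]=-2f$, then $c\in\Z_+$.
\end{lem}

\begin{proof}
The first claim follows from $efw=cw$. Under the further hypothesis,
$ef^kw=k(c-k+1)f^{k-1}w$. Hence
$\|f^kw\|^2=k!\,c(c-1)\cdots(c-k+1)\|w\|^2$, and this is non-negative
for all $k$ only if $c\in\Z_+$.
\end{proof}

\section{The Lie superalgebras and their Fock spaces}\label{sec:alg}

\subsection{Definitions}
Consider matrices indexed by $\hf\Z$ with finitely many non-zero
diagonals. The matrix unit $e_{pq}$ has degree $q-p$, and it is odd when
$q-p\notin\Z$. The Lie superalgebra $\hgl$ is the extension of this
matrix superalgebra by a central element $C$ of degree $0$, with cocycle
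\[
\alpha(X,Y)=\Str([J,X]Y),\qquad J=\sum_{p\le0}e_{pp},\qquad
\Str X=\sum_p(-1)^{2p}X_{pp}.
\]
Omitting the index $0$ gives $\hA$. The subalgebras $\hC$ and $\hD$ of
$\hA$ consist of the possibly infinite linear combinations, of bounded
degree, of $C$ and the following elements, where $i,j\in\Z\setminus\{0\}$
and $r,s\in\hf+\Z$:
\begin{equation}\label{span}
\begin{array}{llll}
\hC:& e_{ij}-\sgn(ij)e_{-j,-i},& e_{rs}-e_{-s,-r},&
e_{ir}+\sgn(i)e_{-r,-i};\\[2pt]
\hD:& e_{ij}-e_{-j,-i},& e_{rs}-\sgn(rs)e_{-s,-r},&
e_{ir}+\sgn(r)e_{-r,-i}.
\end{array}
\end{equation}
Put $\sigma_p=-1$ for negative bosonic $p$, and $\sigma_p=1$ otherwise.
All four algebras carry the $\ast$-structure $\omega(C)=C$,
$\omega(e_{pq})=\sigma_p\sigma_qe_{qp}$.

From now on $\g=\bigoplus_{k\in\hf\Z}\g_k$ is any of the four algebras.
We write $\g_\pm=\bigoplus_{k>0}\g_{\pm k}$, and $\g^f$ for the
subalgebra spanned by $C$ and the finite matrices in $\g$. The
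\emph{chains of} $\g$ are the set of positive indices and, for $\hgl$
and $\hA$ only, the set of all remaining indices.

\subsection{Free fields}
Let $\cF$ be the polynomial superalgebra with one variable $x_p$ for each
matrix index, odd for fermionic $p$ and even for bosonic $p$. It has a
positive definite form for which distinct monomials are orthogonal and
the left derivative $\pa_p$ is adjoint to $x_p$. Set
\[
(a_p,b_p)=(x_p,\pa_p)\quad(p>0),\qquad
(a_p,b_p)=(\pa_p,(-1)^{2p}x_p)\quad(p\le0).
\]
Then $[b_p,a_q]=\delta_{pq}$, $[a_p,a_q]=[b_p,b_q]=0$, and $a_p$ is
adjoint to $\sigma_pb_p$. So $e_{pq}\mapsto a_pb_q$ preserves brackets of
finite matrices. Since $\Str(J[X,Y])=\alpha(X,Y)$, the rule
\[
X\mapsto\sum_{p,q}X_{pq}a_pb_q-\Str(JX),\qquad C\mapsto1
\]
makes $\cF$ a faithful unitarizable $\g^f$-module.

Apply this rule to the matrix units, or to the elements \eqref{span}, and
adjust signs. We find that $\g^f$ is spanned by $C$ and elements
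$E_{pq}$, $F_{pq}$, $\omega(F_{pq})$, where $p,q$ lie in the same chain
for $E_{pq}$, which act as follows:
\begin{equation}\label{table}
\begin{array}{l|l|ll}
\g& E_{pq}& F_{pq}\\ \hline
\hgl,\ \hA& x_p\pa_q& x_px_q&(p>0\ge q)\\
\hC& x_p\pa_q+x_{-p}\pa_{-q}& x_px_{-q}-x_{-p}x_q&(p,q>0)\\
\hD& x_p\pa_q+x_{-p}\pa_{-q}& x_px_{-q}+x_{-p}x_q&(p,q>0)
\end{array}
\end{equation}
In the first line, $E_{pq}=e_{pq}$ on the positive chain, and
$E_{pq}=\pm e_{qp}$, $E_{pp}=-e_{pp}$ on the other chain. In the last two
lines, $E_{pq}=e_{pq}\pm e_{-q,-p}$ and $E_{pp}=e_{pp}-e_{-p,-p}$.

Let $\fu$ be the span of the $\omega(F_{pq})$. The element $E_{pq}$ has
degree $|q|-|p|$, and $\g^f\cap\g_+$ is spanned by $\fu$ and the $E_{pq}$
with $p\prec_0q$. From \eqref{table} we get
\begin{equation}\label{rel}
\begin{gathered}
{}[E_{pq},E_{rs}]=\delta_{qr}E_{ps}-(-1)^{4(p-q)(r-s)}\delta_{sp}E_{rq},\\
\omega(E_{pq})=E_{qp},\qquad [E_{pq},\fu]\subset\fu .
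\end{gathered}
\end{equation}
Only finitely many spanning elements of a given degree act non-trivially
on a given polynomial. Therefore $\cF$ is a unitarizable module over all
of $\g$.

For $\hD$, the unitary substitution
$x_{\pm p}=(y_p\pm\sqrt{-1}\,\tilde y_p)/\sqrt2$ gives
\[
E_{pq}=y_p\frac{\pa}{\pa y_q}+\tilde y_p\frac{\pa}{\pa\tilde y_q},
\qquad F_{pq}=y_py_q+\tilde y_p\tilde y_q .
\]
A bracket of two of the operators $y_p\,\pa/\pa y_q$, $y_py_q$ and their
adjoints is a linear combination of such operators plus a constant.
Adding the copy in $\tilde y$ keeps the coefficients and doubles the
constant. Hence the polynomial superalgebra $\cH$ in the $y_p$ alone is
a unitarizable $\hD$-module with $C=\hf$, and $\cF=\cH\otimes\cH$.

Put $\Fd=\cH^{\otimes2d}$ for $\hD$ and $2d\in\Z_+$, and
$\Fd=\cF^{\otimes d}$ for the other algebras and $d\in\Z_+$. Thus we
take independent copies of the variables and sum the operators over the
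copies. The module $\Fd$ is unitarizable, and $C$ acts on it by $d$.

\section{Criterion for quasi-finiteness}\label{sec:qf}

For $\xi\in\g_0^*$, let $L(\xi)=\bigoplus_{m\ge0}L_{-m}$ be the
irreducible highest weight module generated by $v\in L_0$, with
$\g_+v=0$ and $hv=\xi(h)v$ for $h\in\g_0$. By irreducibility, a vector of
negative degree that is killed by $\g_+$ is zero.

For $R\ge0$, let $\g_k^R$ consist of the matrices in $\g_k$ whose
$(p,q)$ entry vanishes unless $|p|,|q|>R$. It has finite codimension in
$\g_k$, and
\begin{equation}\label{far}
[\g_j,\g_k^{R+|j|}]\subset\g_{j+k}^R .
\end{equation}
Indeed, multiplication by $Y\in\g_j$ shifts one index by $\pm j$. No
central term occurs, because $[J,Y]$ is supported in $|p|,|q|\le|j|$.

Call $\xi$ \emph{finite} if it vanishes on $\g_0^N$ for some $N$.
Equivalently, $\xi(h)$ is a linear combination of the coefficient of $C$
and finitely many diagonal entries of $h$.

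\begin{thm}[{\cite[Theorems 4.2, 4.5, 4.7, 4.9]{LZ}}]\label{qf}
The following are equivalent:
\begin{enumerate}
\item[(i)] $L(\xi)$ is quasi-finite;
\item[(ii)] $\dim\g_{-1/2}\,v<\infty$;
\item[(iii)] $\xi$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). List a chain of $\g$ in natural
order as $p_1,p_2,\dots$, and write $E(k,l)=E_{p_kp_l}$. For a polynomial
$P$ and a sequence $b$, put
\[
X_P=\sum_kP(k)E(k+1,k)\in\g_{-1/2},\qquad
Y_b=\sum_kb_kE(k,k+1)\in\g_{1/2}.
\]
By \eqref{rel},
\[
[Y_b,X_P]=\sum_kb_kP(k)\bigl(E(k,k)+E(k+1,k+1)\bigr).
\]
By (ii) there is $P\ne0$ with $X_Pv=0$. Choose $N$ beyond the integer
roots of $P$. Every $h=\sum_{k>N}h_kE(k,k)$ has the form $[Y_b,X_P]$:
take $b_k=0$ for $k\le N$, and solve $b_kP(k)+b_{k-1}P(k-1)=h_k$
successively for $k>N$. Both $X_P$ and $Y_b$ kill $v$, so $\xi(h)=0$.
Doing this for each chain proves (iii).

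Now assume $\xi(\g_0^N)=0$. We claim that $\g_{-k}^{N+k}v=0$ for all
$k\in\hf\Z_+$. For $k=0$ this is the assumption. Let $k>0$,
$X\in\g_{-k}^{N+k}$ and $Y\in\g_j$ with $j>0$. Then $YXv=[Y,X]v$. This
vanishes for degree reasons if $j>k$, and by \eqref{far} and induction on
$k$ if $j\le k$. So $\g_+$ kills $Xv$, and $Xv=0$.

Consider the vectors $w$ such that for each $k$ there is an $R$ with
$\g_k^Rw=0$. They form a submodule, by \eqref{far} and the identity
$XYw=[X,Y]w\pm YXw$. This submodule contains $v$, so it is $L(\xi)$.
Hence $\g_kw$ is finite dimensional for all $k$ and $w$. Since
$L_{-m}=\sum_{0<k\le m}\g_{-k}L_{k-m}$ for $m>0$, induction on $m$
gives (i).
\end{proof}

\section{Unitarizable modules and their free field realizations}
\label{sec:unit}

\subsection{Changing the ordering}
Let $\bla$ consist of a partition $\la$ for the positive chain and, for
$\hgl$ and $\hA$, a partition $\mu$ for the other chain. Given an
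ordering $\prec$ of each chain, Section \ref{peel} defines numbers
$\bla_p^\prec$. We write $p\prec q$ only for indices in the same chain.
A vector is \emph{$\prec$-singular} if it is killed by $\fu$ and by all
$E_{pq}$ with $p\prec q$. For a $\g$-module $M$, let
\[
S_M(\bla,\prec)=\{w\in M\mid w\text{ is $\prec$-singular and }
E_{pp}w=\bla^\prec_p\,w\text{ for all }p\}.
\]

\begin{lem}\label{reflect}
If $M$ is unitarizable, then for any two orderings a suitable product of
elements $E_{pq}$ maps $S_M(\bla,\prec)$ bijectively onto
$S_M(\bla,\prec')$.
\end{lem}

\begin{proof}
We may assume that $\prec'$ arises by interchanging neighbours $p\prec q$
of different types. Put $e=E_{pq}$ and $f=E_{qp}$. Then $f^2=0$ on $M$,
and $ef+fe=E_{pp}+E_{qq}$ acts on both spaces by
$c=\bla_p^\prec+\bla_q^\prec$. Let $w\in S_M(\bla,\prec)$.

If $c=0$, then $fw=0$ by Lemma \ref{sl2}. So $w\in S_M(\bla,\prec')$ by
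(c). By symmetry the two spaces are equal.

Suppose $c>0$. The span of $\fu$ and the $E_{rs}$ with $r\prec s$,
$(r,s)\ne(p,q)$, is stable under $\operatorname{ad}f$, by \eqref{rel} and
because $p,q$ are neighbours. So it kills $fw$, as does $f$. Thus $fw$ is
$\prec'$-singular, and it lies in $S_M(\bla,\prec')$ by (c). By symmetry,
$e$ maps $S_M(\bla,\prec')$ to $S_M(\bla,\prec)$. Both composites are
multiplication by $c$.
\end{proof}

\subsection{The classification}
For $d\in\C$, let $\Lambda(\bla,d)$ be the finite weight with
$C\mapsto d$ and $E_{pp}\mapsto\bla_p^{\prec_0}$. Call $(\bla,d)$
\emph{admissible} if the number $\kappa$ in the following table belongs
to $\Z_+$. The middle columns, in which $h=[\omega(f),f]$, are used in
the proof.
\begin{equation}\label{kappa}
\begin{array}{l|l|l|l}
\g&f&h&\kappa\\ \hline
\hgl&e_{1,0}&C-E_{11}-E_{00}&d-\la_1'-\mu_1'\\
\hA&e_{1,-1}&C-E_{11}-E_{-1,-1}&d-\la_1'-\mu_1'\\
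\hC&e_{1,-1}&C-E_{11}&d-\la_1'\\
\hD&e_{1,-2}-e_{2,-1}&2C-E_{11}-E_{22}&2d-\la_1'-\la_2'
\end{array}
\end{equation}
In each line $f$ is even, $\omega(f)\in\fu$ and $[h,f]=-2f$.

\begin{thm}[{\cite[Theorems 5.2, 5.5, 5.7, 5.10]{LZ}}]\label{unit}
A quasi-finite module $L(\xi)$ is unitarizable if and only if
$\xi=\Lambda(\bla,d)$ for an admissible pair $(\bla,d)$. In that case
$L(\xi)$ is a submodule of $\Fd$.
\end{thm}

\begin{proof}
\emph{Necessity.} Let $M=L(\xi)$ be quasi-finite and unitarizable. Fix a
chain, let $E(k,l)$ be as in the proof of Theorem \ref{qf}, and put
$n_k=\xi(E(k,k))$. Lemma \ref{sl2}, applied to $E(k+2,k)$, gives
$n_k-n_{k+2}\in\Z_+$. As $\xi$ is finite, every $n_k$ lies in $\Z_+$. If
$n_k=n_{k+2}$, then $E(k+2,k)v=0$, and so
\[
E(k+1,k)v=[E(k+1,k+2),E(k+2,k)]v=0.
\]
By Lemma \ref{sl2} this forces $n_k+n_{k+1}=0$. Hence $n_k>n_{k+2}$
whenever $n_k\neq0$, and a zero term is followed only by zeros. This is
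condition \eqref{frob}, so $\xi=\Lambda(\bla,d)$ for some $\bla$ and $d$.

Choose $m$ at least as large as every part of $\bla$, and use $\prec_m$
on each chain. Since $v\in S_M(\bla,\prec_0)$, Lemma \ref{reflect} gives
a non-zero $w\in S_M(\bla,\prec_m)$. By (b), the element $h$ in
\eqref{kappa} acts on $w$ by $\kappa$. Hence $\kappa\in\Z_+$ by
Lemma \ref{sl2}.

\emph{Sufficiency.} Let $(\bla,d)$ be admissible, and choose $m$ as
above. To each row of length $k$ in $\la$ or $\mu$, attach the product in
$\cF$ of the first $k$ odd variables of the corresponding chain. For a
row of $\la$ this is $x_1x_2\cdots x_k$. These monomials are
$\prec_m$-singular by \eqref{table}: every term of the operators in
question either differentiates in an absent variable or multiplies by an
odd variable that is already present. For $\hD$, attach instead
$y_1\in\cH$ to each row of length one; it is $\prec_m$-singular too.

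Take the tensor product of these vectors over all rows. It uses
$\la_1'+\mu_1'$ copies of $\cF$ for $\hgl$ and $\hA$, and $\la_1'$ copies
for $\hC$. For $\hD$ it uses
\[
2\la_2'+(\la_1'-\la_2')=\la_1'+\la_2'
\]
copies of $\cH$. So in each case exactly $\kappa$ tensor factors of $\Fd$
are left over, and we put $1$ in them. The resulting vector is non-zero
and $\prec_m$-singular. Its weight at the $j$-th fermionic index of a
chain is the number of rows of length at least $j$, and its weight at the
bosonic indices is $0$. By (b), it lies in $S_{\Fd}(\bla,\prec_m)$.

Lemma \ref{reflect} now gives a non-zero $v\in S_{\Fd}(\bla,\prec_0)$.
Since each element of $\g$ acts on $v$ by a finite sum, $v$ is killed by
$\g_+$ and has weight $\Lambda(\bla,d)$. A proper graded submodule of
$\cU(\g)v$ lies in $\g_-\cU(\g_-)v$, which is orthogonal to $v$. Such a
submodule is then orthogonal to all of $\cU(\g)v$, and so it is zero.
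Thus $\cU(\g)v\subset\Fd$ is isomorphic to $L(\Lambda(\bla,d))$.
\end{proof}

\begin{rem}
In \cite{LZ} the answer is also written in the coordinates
$\xi_p=\xi(E_{pp})$ for $p>0$ and $\xi_p=-\xi(E_{pp})$ for $p\le0$. The
strict inequalities there are \eqref{frob}. The bounds on the central
charge are $\kappa\ge0$, because
\begin{align*}
\la_1'&=\xi_1+\min\{\xi_{1/2},1\},\\
\la_1'+\la_2'&=\xi_1+\xi_2+\min\{\xi_{1/2},2\}+\min\{\xi_{3/2},1\},
\end{align*}
while $\mu_1'=-\xi_0$ for $\hgl$ and
$\mu_1'=-\xi_{-1}+\min\{-\xi_{-1/2},1\}$ for $\hA$.
\end{rem}

\section{Howe dualities and character formulae}\label{sec:char}

\subsection{Howe dualities}
Let $G$ be $GL(d)$ for $\hgl$ and $\hA$, $Sp(2d)$ for $\hC$, and $O(2d)$
for $\hD$, where in the last case $2d$ may be odd. Let $V$ be the natural
module of $G$. The group acts on $\Fd$ by linear substitutions. For
$GL(d)$, the copies of $x_p$ span $V$ if $p>0$ and $V^*$ if $p\le0$. For
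$Sp(2d)$, the copies of $x_p$ and $x_{-p}$ together span $V$. For
$O(2d)$, the copies of $y_p$ span $V$. By \eqref{table}, the $E_{pq}$ are
polarization operators, the $F_{pq}$ multiply by the invariant pairing,
and the $\omega(F_{pq})$ are contractions. So $G$ commutes with $\g$.

The admissible $\bla$ label the irreducible rational $G$-modules
$V_G^\bla$. The highest weight is $(\la_1,\la_2,\dots,-\mu_2,-\mu_1)$ for
$GL(d)$ and $\la$ for $Sp(2d)$, and for $O(2d)$ we use Weyl's labelling.
We need the classical skew dualities \cite{H} in the following form.

\smallskip
\emph{Let $m$ be at least as large as every part of $\bla$. Form the
exterior algebra on $m$ copies of $V$ and, for $GL(d)$, on $m$ copies of
$V^*$ as well. Consider the elements of degree $\la_j'$ in the $j$-th
copy of $V$ and $\mu_j'$ in the $j$-th copy of $V^*$, for all $j$, that
are killed by all contractions and by all polarizations replacing a later
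copy by an earlier one. They form a $G$-module isomorphic to $V_G^\bla$.}

\begin{thm}[\cite{CW1,LZ}]\label{howe}
As a module over $\g$ and $G$,
\[
\Fd\cong\bigoplus_{(\bla,d)\ \mathrm{admissible}}
L(\Lambda(\bla,d))\otimes V_G^\bla .
\]
\end{thm}

\begin{proof}
Give the variables with index $p$ the degree $-|p|$. Then $\Fd$ is a
graded module whose homogeneous subspaces are finite dimensional and
mutually orthogonal. Choose an orthogonal basis of weight vectors in the
space killed by $\g_+$. As in the proof of Theorem \ref{unit}, these
vectors generate mutually orthogonal irreducible submodules. The
orthogonal complement of their sum is zero, since its part of highest
degree would be killed by $\g_+$. By Theorem \ref{unit}, $\Fd$ is
therefore the direct sum of the modules
$L(\Lambda(\bla,d))\otimes S_{\Fd}(\bla,\prec_0)$ with $(\bla,d)$
admissible.

By Lemma \ref{reflect}, $S_{\Fd}(\bla,\prec_0)\cong S_{\Fd}(\bla,\prec_m)$
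as $G$-modules. The operators $E_{pp}$ count variables. So by (b), a
vector of weight $\bla^{\prec_m}$ involves only the first $m$ fermionic
indices of each chain. Any other operator in the definition of
$\prec_m$-singularity, that is, one with an index outside this set,
differentiates in an absent variable. Thus $S_{\Fd}(\bla,\prec_m)$ is
exactly the space in the skew duality.
\end{proof}

The proof describes the multiplicity spaces by odd reflections. We do not
need, and do not rederive, the determinantal expressions for the joint
highest weight vectors given in \cite{LZ}.

\subsection{Character formulae for $\hC$ and $\hD$}
Let $\ch L_\la$ be the trace of $\prod_{p>0}t_p^{E_{pp}}$ on
$L(\Lambda(\la,d))$. Define formal series $H$ and $f_r$ by
\[
H(z)=\prod_{j\ge1}\frac{1+t_jz}{1-t_{j-1/2}\,z},\qquad
H(z)H(z^{-1})=\sum_{r\in\Z}f_rz^r .
\]
Let $g\in G$ have eigenvalues $g_1,\dots,g_{2d}$ on $V$, and let
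$\chi^\la$ be the character of $V_G^\la$. Taking traces in Theorem
\ref{howe} gives
\begin{equation}\label{trace}
\prod_{a=1}^{2d}H(g_a)=\sum_\la\ch L_\la\cdot\chi^\la(g).
\end{equation}
This is the expansion whose coefficients are the symplectic and
orthogonal hook Schur functions of \cite[Propositions 6.3, 6.6]{LZ}.

To compute the coefficients, put $k=\lfloor d\rfloor$. Let
$\rho_i=d+1-i$ for $\hC$ and $\rho_i=d-i$ for $\hD$, and set
\[
D_\la^\pm=\det\bigl(f_{\la_i+\rho_i-\rho_j}\pm
f_{\la_i+\rho_i+\rho_j}\bigr)_{1\le i,j\le k}.
\]
For $\hD$, let $\bar\la$ be $\la$ with its first column replaced by one
of length $2d-\la_1'$. At least one of $\la$ and $\bar\la$ has at most
$k$ rows.

\begin{thm}[{cf.\ \cite[Theorems 6.1, 6.2]{LZ}}]
Let $d>0$, and let $(\la,d)$ be admissible with $\la_1'\le k$.
\begin{enumerate}
\item[(i)] For $\hC$, we have $\ch L_\la=D_\la^-$.
\item[(ii)] For $\hD$ with $2d$ odd, we have
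$\ch L_\la\pm\ch L_{\bar\la}=H(\pm1)D_\la^\mp$.
\item[(iii)] For $\hD$ with $2d$ even, the sum of $\ch L_\nu$ over the
set $\{\la,\bar\la\}$ is $\hf D_\la^+$.
\end{enumerate}
\end{thm}

\begin{proof}
Restrict \eqref{trace} to a maximal torus. The left side becomes
$\prod_{i=1}^kH(z_i)H(z_i^{-1})$, with an extra factor $H(1)$ in case
(ii). By Weyl's formula \cite[Lecture 24]{FH}, the multiplicity of the
irreducible character of highest weight $\la$ of the identity component
of $G$ is found by multiplying by the Weyl denominator and taking the
coefficient of $z^{\la+\rho}$. The denominator is
$\det(z_i^{\rho_j}-z_i^{-\rho_j})$ in cases (i) and (ii), and
$\hf\det(z_i^{\rho_j}+z_i^{-\rho_j})$ in case (iii). Absorbing
$H(z_i)H(z_i^{-1})$ into the $i$-th row shows that the multiplicity is
$D^-_\la$, $H(1)D^-_\la$ and $\hf D^+_\la$ respectively. The irreducible
$O(2d)$-modules containing this $SO(2d)$-module are those labelled by
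$\{\la,\bar\la\}$, and each contains it once. This proves (i), (iii) and
the upper sign in (ii).

For the lower sign, replace every $t_p$ by $-t_p$. The element $-1\in G$
acts on $V_G^\nu$ by $(-1)^{|\nu|}$, so $\ch L_\nu$ is multiplied by this
sign; here $|\la|$ and $|\bar\la|$ have opposite parities. On the other
side, $H(1)$ becomes $H(-1)$ and $f_r$ becomes $(-1)^rf_r$. Since each
$2\rho_j$ is odd, $D_\la^-$ becomes $(-1)^{|\la|}D_\la^+$.
\end{proof}

\begin{rem}
The explicit determinants in the arXiv version of \cite{LZ} need two
corrections to agree with \eqref{trace}. The differences $f_r-f_{r-2}$
should read $f_r-f_{r+2}$; otherwise the character for $\hC$ with $d=1$
and $\la=(1)$ would be zero. Also, the two determinants in the odd
orthogonal formula should be interchanged.
\end{rem}

\end{document}
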